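\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Singular optimal composite membranes]{On singular optimal configurations in the composite membrane problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the composite membrane problem
\[ \min\{\lambda_1(-\Delta+\alpha\chi_D):\ D\subset\Omega,\ |D|=A\},\qquad \Omega\subset\R^n. \]
Chanillo, Kenig and To (2008) proved that for $n=2$ the free boundary of an optimal configuration is analytic and the eigenfunction is $C^{1,1}$. We first show that both statements fail for every $n\geq3$: when $\alpha$ is small, a nondegenerate saddle point of the first eigenfunction of $\Omega$ forces a singularity in the unique optimal configuration for some $A$. We then prove that the singular set always has zero $(n-2)$-dimensional Hausdorff measure, and that it can be a sphere of dimension $n-3$.
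\end{abstract}

\maketitle

\section{Introduction and Main Results}

To find the membrane of given shape and mass, built from two materials, whose fundamental frequency is lowest, Chanillo, Grieser, Imai, Kurata and Ohnishi \cite{cgiko} studied the problem
\begin{equation}\label{min}
\Lambda=\inf\{\lambda(D):\ D\subset\Omega,\ |D|=A\}.
\end{equation}
Here $\Omega\subset\R^n$ is a bounded, connected, smooth domain, $\alpha>0$, $0<A<|\Omega|$, and $\lambda(D)$ is the first Dirichlet eigenvalue of $-\Delta+\alpha\chi_D$. We call $(u,D)$ an {\em optimal pair} if $D$ attains \eqref{min} and $u>0$ is its first eigenfunction, with $\|u\|_{L^2}=1$. Sets are identified up to null sets. Throughout we assume $\alpha<\Lambda$, which is the range where both materials have positive density. It includes all $\alpha$ below the first Dirichlet eigenvalue of $\Omega$.

It is shown in \cite{cgiko} that optimal pairs exist, and that each of them satisfies $D=\{u\leq t\}$ for some $t>0$. Thus
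\begin{equation}\label{equation}
-\Delta u=(\Lambda-\alpha)u+\alpha u\chi_{\{u>t\}}\quad\mbox{in }\Omega.
\end{equation}
In particular $u\in W^{2,p}(\Omega)$ for all $p<\infty$, $-\Delta u>0$, and the level sets of $u$ have measure zero. The free boundary and its singular set are
\[\Gamma=\{u=t\},\qquad \Sigma=\{x\in\Gamma:\ \nabla u(x)=0\}.\]
Away from $\Sigma$, $\Gamma$ is an analytic hypersurface \cite{cgk}. Among the problems raised in \cite{cgiko} is the following.

\medskip
\noindent{\em Question: when is the free boundary of an optimal pair smooth everywhere, and how large can its singular set be?}
\medskip

The planar case is understood. After the work of Blank \cite{b}, Shahgholian \cite{s} and Chanillo and Kenig \cite{ck}, Chanillo, Kenig and To \cite{ckt} proved that for $n=2$ one always has $\Sigma=\emptyset$ and $u\in C^{1,1}$.

Much is also known about the model equation $\Delta v=-\chi_{\{v>0\}}$. Monneau and Weiss \cite{mw} proved that its planar energy minimizers are regular, and that the singular set of a nondegenerate solution has dimension at most $n-2$. (See \cite{fmp} for a similar bound in related control problems.) Andersson and Weiss \cite{aw} found a planar solution which is not $C^{1,1}$, but it is unstable. Andersson, Shahgholian and Weiss \cite{asw} classified the singularities in $\R^3$ and found stable ones. These are local results, and they do not decide whether a global minimizer of \eqref{min} can be singular. To our knowledge this has remained open for every $n\geq3$.

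Our first theorem shows that it can. Let $\phi>0$ be the normalized first Dirichlet eigenfunction of $-\Delta$ in $\Omega$.

\begin{thm}\label{thm1}
Let $n\geq3$ and $\tau>0$. Assume that all critical points of $\phi$ on $\{\phi=\tau\}$ are nondegenerate, and that at one of them $D^2\phi$ is indefinite. Then for every sufficiently small $\alpha>0$ there is an $A$ for which the optimal pair $(u,D)$ is unique and $\Sigma$ contains a point $x_0$ with
\begin{equation}\label{growth}
c\alpha r^2\log\frac1r\leq\sup_{B_r(x_0)}|u-t|\leq C\alpha r^2\log\frac1r\quad\mbox{for all small }r.
\end{equation}
In particular $u$ is not $C^{1,1}$ near $x_0$. Moreover, $\Gamma$ has no tangent plane at $x_0$.
\end{thm}

No symmetry is assumed. Domains satisfying the hypothesis exist in every dimension $n\geq3$ (Lemma \ref{lem shell}). Hence, in view of \cite{ckt}, optimal free boundaries are smooth for all data if and only if $n=2$.

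The next two theorems concern the size of $\Sigma$.

\begin{thm}\label{thm2}
Let $n\geq2$. For every optimal pair, $\HH^{n-2}(\Sigma)=0$.
\end{thm}

\begin{thm}\label{thm3}
For every $n\geq3$ there is a domain $\Omega\subset\R^n$ with the following property. For every sufficiently small $\alpha>0$ there is an $A$ for which the optimal pair is unique, and $\Sigma$ is a single point if $n=3$ and a round sphere of dimension $n-3$ if $n\geq4$. The estimate \eqref{growth} holds at every point of $\Sigma$.
\end{thm}

\begin{rmk}
For $n=2$, Theorem \ref{thm2} says that $\Sigma=\emptyset$, as in \cite{ckt}. For $n\geq3$ the largest possible Hausdorff dimension of $\Sigma$ lies between $n-3$ and $n-2$. We do not know whether it equals $n-3$.
\end{rmk}

The method comes from Wang and Wei \cite{ww}, who constructed entire solutions with polynomial growth for equations with a bounded periodic nonlinearity. They compare the solution with its harmonic replacement in each ball, add up the differences between replacements at successive dyadic scales, and then project the nonlinearity onto spherical harmonics. We run this scheme toward a point instead of toward infinity. The increments of the Hessian are then no longer summable, and what matters is their sign. We show that they push every eigenvalue of the Hessian away from zero. A nondegenerate saddle therefore stays nondegenerate at all scales. For $n\geq3$, Hardy's inequality turns this into uniqueness of the optimal pair. So the pair depends continuously on $A$, and the level $t$ cannot jump over the saddle.

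Three other ideas are borrowed. Following the quadratic part of the solution through the scales was introduced for the model equation in \cite{asw}. Combining the spectral gap with a quantitative bathtub principle is familiar from the case $\Sigma=\emptyset$; see \cite{cmp}. The use of cutoff functions of small energy in Theorem \ref{thm2} follows the planar arguments of \cite{mw,ckt}.

Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 2, 3 and 4 respectively.

\section{Proof of Theorem \ref{thm1}}

We write $\Sp$ for the unit sphere, $d\theta$ for its normalized measure, and $|Q|$ for the operator norm of a matrix $Q$. The first lemma is the harmonic replacement argument of \cite{ww}.

\begin{lem}\label{lem harmonic}
Let $n\geq2$, $w\in W^{2,2}(B_{2R})\cap C^1(B_{2R})$, $|\Delta w|\leq\varepsilon$ and $|w|\leq\varepsilon R^2$. Let $H(r)$ be the trace free part of the average of $D^2w$ over $B_r$. Then, for $0<r<R$,
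\begin{equation}\label{taylor}
|\nabla w(x)-\nabla w(0)-H(r)x|\leq C\varepsilon r\quad\mbox{for }|x|\leq r.
\end{equation}
Moreover, $H$ is locally Lipschitz, $|H(r)|\leq C\varepsilon(1+\log\frac Rr)$, and
\begin{equation}\label{ode}
-rH'(r)=\int_{\Sp}\Delta w(r\theta)\,(I-n\theta\otimes\theta)\,d\theta\quad\mbox{for a.e. }r.
\end{equation}
Here $C$ depends only on $n$.
\end{lem}

\begin{proof}
Let $w^r$ be harmonic in $B_r$ and equal to $w$ on $\partial B_r$. By the maximum principle and the interior gradient estimate,
\[|w-w^r|\leq C\varepsilon r^2\ \mbox{ in }B_r,\qquad|\nabla w-\nabla w^r|\leq C\varepsilon r\ \mbox{ in }B_{r/2}.\]
Hence $|D^3w^r-D^3w^{2r}|\leq C\varepsilon/r$ in $B_{r/2}$. For $R\leq\rho<2R$ we have $|D^3w^\rho|\leq C\varepsilon/R$ in $B_{\rho/2}$. Summing over the radii $r,2r,4r,\dots$ gives $|D^3w^r|\leq C\varepsilon/r$ in $B_{r/2}$.

It follows that \eqref{taylor} holds with $P=D^2w^{2r}(0)$ in place of $H(r)$. By the divergence theorem, the average of $D^2w$ over $B_r$ is then $P+O(\varepsilon)$. Since $\tr P=0$, this proves \eqref{taylor}. It also gives $|H(r)|\leq C\varepsilon$ for $r\geq R/2$.

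Let $\Phi$ be the fundamental solution, $\Delta\Phi=\delta_0$, and put $K_r=\Phi*\chi_{B_r}/|B_r|$. Then $K_r=\Phi$ outside $B_r$, and $D^2K_r$ is a multiple of $I$ inside $B_r$. For $r<\rho$ the function $K=K_r-K_\rho$ has compact support, so $\int D^2w\,\Delta K=\int\Delta w\,D^2K$. Taking trace free parts,
\[H(r)-H(\rho)=\int_{B_\rho\setminus B_r}\Delta w\,D^2\Phi=\int_r^\rho\int_{\Sp}\Delta w(\ell\theta)(I-n\theta\otimes\theta)\,d\theta\,\frac{d\ell}{\ell}.\]
The remaining claims follow.
\end{proof}

For the rest of this section $n\geq3$. The next lemma gives the sign of the right hand side of \eqref{ode}. For $E\subset\Sp$ and a unit vector $e$, put
\[I(E,e)=\int_E\big(n(\theta\cdot e)^2-1\big)\,d\theta.\]

\begin{lem}\label{lem sign}
Let $Q\neq0$ be a symmetric matrix and $\eta\geq0$. Let $E\subset\Sp$ be measurable, with
\begin{equation}\label{sandwich}
\{\theta\cdot Q\theta>\eta\}\subset E\subset\{\theta\cdot Q\theta\geq-\eta\}.
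\end{equation}
Let $e$ be a unit eigenvector of $Q$ with eigenvalue $\lambda\neq0$.
\begin{enumerate}
\item[(i)] There is $\kappa=\kappa(n)>0$ such that $\lambda I(E,e)\geq0$ whenever $\eta\leq\kappa|\lambda|$.
\item[(ii)] Suppose that $\lambda>0$ is the largest eigenvalue, $-\mu<0$ is the smallest, and $|Q|\leq M\min(\lambda,\mu)$. There are $\kappa_M,c_M>0$, depending only on $n$ and $M$, such that $I(E,e)\geq c_M$ whenever $\eta\leq\kappa_M\lambda$.
\item[(iii)] For $\delta>0$, the set $\{|\theta\cdot Q\theta|\leq\delta|Q|\}$ has measure at most $C\delta^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\theta=\pm ze+\sqrt{1-z^2}\,\theta'$, where $0<z<1$ and $\theta'$ is a unit vector orthogonal to $e$. Then $d\theta$ is a constant times $(1-z^2)^{\frac{n-3}2}dz\,d\theta'$, and
\begin{equation}\label{meridian}
\theta\cdot Q\theta=q+(\lambda-q)z^2,\qquad q=\theta'\cdot Q\theta'.
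\end{equation}
The function
\[\Psi(a)=\int_a^1(nz^2-1)(1-z^2)^{\frac{n-3}2}dz=a(1-a^2)^{\frac{n-1}2}\]
is nonnegative, vanishes at $0$, and has its maximum at $z_*=n^{-1/2}$.

(i) Replacing $Q$ by $-Q$ and $E$ by its complement if necessary, we may assume $\lambda>0$. Fix $\theta'$ and the sign. We estimate the contribution of the corresponding arc to $I(E,e)$.

If $q>\eta$, the whole arc lies in $E$ and contributes $\Psi(0)=0$. If $q\leq\eta$, the function \eqref{meridian} increases with $z$. So there are $0\leq a_1\leq a_2<1$, with $a_2^2-a_1^2\leq2\eta/(\lambda-\eta)$, such that $\chi_E=0$ for $z<a_1$ and $\chi_E=1$ for $z>a_2$. Since $nz^2-1$ changes sign only at $z_*$, the contribution is at least
\[\begin{cases}
\Psi(a_1)&\mbox{if }a_2\leq z_*,\\
\Psi(a_2)&\mbox{if }a_1\geq z_*,\\
\Psi(a_1)+\Psi(a_2)-\Psi(z_*)&\mbox{if }a_1<z_*<a_2.
\end{cases}\]
For small $\kappa$ the third quantity exceeds $\frac12\Psi(z_*)$. In all cases the contribution is at least $\frac12\min(\Psi(a_1),\Psi(a_2))\geq0$.

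(ii) If $\theta'$ lies within $1/(4M)$ of a unit eigenvector for $-\mu$, then $-\mu\leq q\leq-\mu/2$. The numbers $a_1^2,a_2^2$ are then within $\eta/\lambda$ of
\[\frac{|q|}{\lambda+|q|}\in\Big[\frac1{2M+1},\frac M{M+1}\Big].\]
These arcs contribute a definite positive amount, and the others contribute a nonnegative amount.

(iii) Take $e$ with $|\lambda|=|Q|$, and assume $\delta<1/2$. If $|\lambda-q|\leq|\lambda|/2$, the arc misses the set. Otherwise it meets the set only for $z^2$ in an interval of length $4\delta$.
\end{proof}

We call $(u,D)$ a {\em critical pair at level $t$} if $u>0$ is the normalized first eigenfunction of $-\Delta+\alpha\chi_D$ and $D=\{u\leq t\}$. Every optimal pair is critical, and a critical pair satisfies \eqref{equation} with $\lambda(D)$ in place of $\Lambda$. From now on $\alpha$ is small, and constants do not depend on $\alpha$, $D$ or $t$.

Let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of $\Omega$. For any set $D$, the first eigenvalue $\lambda(D)$ lies in $[\lambda_1,\lambda_1+\alpha]$ and the second is at least $\lambda_2$. By this gap and elliptic regularity, the first eigenfunction $u$ of $D$ satisfies
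\begin{equation}\label{close}
\|u-\phi\|_{C^{1,1/2}(\overline\Omega)}+\|\Delta(u-\phi)\|_{L^\infty(\Omega)}\leq C\alpha,
\end{equation}
and, for all $\psi\in H^1_0(\Omega)$ with $\int\psi u=0$,
\begin{equation}\label{gap}
\int_\Omega|\nabla\psi|^2+(\alpha\chi_D-\lambda(D))\psi^2\geq c\int_\Omega|\nabla\psi|^2.
\end{equation}

There are finitely many critical points of $\phi$ on $\{\phi=\tau\}$. Choose $\sigma>0$ such that, at each of them, all eigenvalues of $D^2\phi$ have modulus at least $2\sigma$. Let $p$ be one of these points and let $(u,D)$ be a critical pair. By \eqref{close}, the map $x\mapsto x-D^2\phi(p)^{-1}\nabla u(x)$ sends a closed ball of radius $C\alpha$ about $p$ into itself. So $u$ has a critical point $x_0$ with $|x_0-p|\leq C\alpha$. We take $x_0$ as the origin.

Apply Lemma \ref{lem harmonic} to $w=u-\phi$, with a fixed $R$ and $\varepsilon=C\alpha$, and set
\[Q=Q(r)=D^2\phi(0)+H(r),\qquad0<r\leq r_0.\]
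Since $\nabla u(0)=0$, \eqref{taylor} gives, for $|x|\leq r$,
\begin{equation}\label{expansion}
|\nabla u(x)-Qx|\leq\eta r,\qquad\Big|u(x)-u(0)-\frac12x\cdot Qx\Big|\leq\eta r^2,
\end{equation}
where $\eta=C(\alpha+r_0)$. Put $M=n-1+\|\Delta\phi\|_{L^\infty}/\sigma$. We fix $r_0$ so small that, for all small $\alpha$,
\begin{equation}\label{eta}
4\eta\leq\sigma\min(\kappa,\kappa_M,1/3).
\end{equation}

By the equations for $u$ and $\phi$, and by \eqref{close},
\begin{equation}\label{source}
\Delta w(x)=\mbox{const}-\alpha u(0)\chi_{\{u>t\}}(x)+O(\alpha|x|^{1/2}).
\end{equation}
Let $s=\log(1/r)$ and $E_s=\{\theta\in\Sp:u(r\theta)>t\}$, and let a dot denote $d/ds$. Then \eqref{ode} becomes
\begin{equation}\label{drift}
\dot Q=\alpha u(0)\int_{E_s}(n\theta\otimes\theta-I)\,d\theta+O(\alpha e^{-s/2}).
\end{equation}
The ordered eigenvalues of $Q$ are Lipschitz in $s$. For a.e. $s$, each of them, say $\lambda$, has a unit eigenvector $e$ with $\dot\lambda=e\cdot\dot Qe$. Thus
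\begin{equation}\label{eigen}
\dot\lambda=\alpha u(0)I(E_s,e)+O(\alpha e^{-s/2}).
\end{equation}

\begin{lem}\label{lem nondeg}
For small $\alpha$ and all $0<r\leq r_0$, every eigenvalue of $Q(r)$ has modulus at least $\sigma$. In particular $Q(r)$ has the same signature as $D^2\phi(p)$.
\end{lem}

\begin{proof}
For small $\alpha$, the eigenvalues of $Q(r_0)$ have modulus at least $3\sigma/2$. Consider the maximal interval of values of $s$, starting at $\log(1/r_0)$, on which they all have modulus at least $\sigma$. Put
\[b(s)=2(t-u(0))e^{2s},\qquad\beta(s)=|b(s)|/|Q|.\]
By \eqref{expansion},
\[\{\theta\cdot Q\theta>b+2\eta\}\subset E_s\subset\{\theta\cdot Q\theta\geq b-2\eta\}.\]
Let $\lambda$ and $e$ be as in \eqref{eigen}. There are three cases.

If $|b|\leq2\eta$, then \eqref{sandwich} holds with $4\eta$, and $\lambda I(E_s,e)\geq0$ by Lemma \ref{lem sign}(i).

If $2\eta<|b|\leq2|Q|$, then $E_s$ differs from $\{\theta\cdot Q\theta>0\}$ only inside $\{|\theta\cdot Q\theta|\leq2|b|\}$. Parts (i) and (iii) of Lemma \ref{lem sign} give $(\operatorname{sign}\lambda)I(E_s,e)\geq-C\beta^{1/2}$.

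If $|b|>2|Q|$, then $E_s$ is empty or equal to $\Sp$, and $I(E_s,e)=0$.

In all cases,
\[\frac d{ds}|\lambda|\geq-C\alpha\big(e^{-s/2}+\beta^{1/2}\chi_{\{\beta\leq2\}}\big).\]
Since $|\dot Q|\leq C\alpha$ and $|Q|\geq\sigma$, either $\beta\equiv0$ or $\frac d{ds}\log\beta\geq2-C\alpha\geq1$. So the integral of $\beta^{1/2}\chi_{\{\beta\leq2\}}$ is at most $2\sqrt2$. Therefore $|\lambda|\geq3\sigma/2-C\alpha>\sigma$ on the whole interval, which must be unbounded.
\end{proof}

\begin{lem}\label{lem hardy}
There are $\delta,K>0$ such that, for small $\alpha$, every critical pair with $|t-\tau|\leq\delta$ satisfies
\begin{equation}\label{key}
\int_\Omega\big(|\psi|-|u-t|\big)^+\leq K\int_\Omega|\nabla\psi|^2\quad\mbox{for all }\psi\in H^1_0(\Omega).
\end{equation}
Moreover, $x_0$ is the only critical point of $u$ in $B_{r_0/2}(x_0)$, and $u$ has no critical points on $\{u=t\}$ outside these balls.
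\end{lem}

\begin{proof}
We may assume $\psi\in C_0^\infty(\Omega)$. We use an elementary inequality: if $f'\geq k>0$ on an interval, then on that interval
\begin{equation}\label{line}
\int(|g|-|f|)^+\leq k^{-1}\sup g^2.
\end{equation}

Fix $r\leq r_0$. Let $J$ be the matrix obtained from $Q(r)$ by replacing each eigenvalue with its sign. By Lemma \ref{lem nondeg}, \eqref{expansion} and \eqref{eta},
\begin{equation}\label{monotone}
Jx\cdot\nabla u(x)\geq\sigma|x|^2-\eta r|x|\geq\frac{\sigma r^2}{72}\quad\mbox{for }\frac r6\leq|x|\leq r.
\end{equation}
In particular $\nabla u\neq0$ there. For $r/5<|x|<3r/5$ and $|z|\leq1/10$, the point $e^{zJ}x$ stays in this annulus, and $z\mapsto u(e^{zJ}x)$ increases at rate at least $\sigma r^2/72$. By \eqref{line} and the Sobolev inequality on an interval,
\[\int_{-1/10}^{1/10}\big(|\psi|-|u-t|\big)^+(e^{zJ}x)\,dz\leq C\int_{-1/10}^{1/10}\Big(\frac{\psi^2}{r^2}+|\nabla\psi|^2\Big)(e^{zJ}x)\,dz.\]
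Each map $e^{zJ}$ has Jacobian bounded above and below, and the image of $\{r/5<|x|<3r/5\}$ under it contains $B_{r/2}\setminus B_{r/4}$. Integrating in $x$ gives
\[\int_{B_{r/2}\setminus B_{r/4}}\big(|\psi|-|u-t|\big)^+\leq C\int_{B_r\setminus B_{r/6}}\frac{\psi^2}{|x|^2}+|\nabla\psi|^2.\]
Now sum over $r=2^{-j}r_0$ and use Hardy's inequality $\int\psi^2|x|^{-2}\leq C\int|\nabla\psi|^2$, which holds because $n\geq3$. This bounds the part of the integral in \eqref{key} over $B_{r_0/2}(x_0)\supset B_{r_0/4}(p)$.

Choose $\delta<\tau/3$ so small that $\nabla\phi\neq0$ on the compact set
\[N=\{|\phi-\tau|\leq3\delta\}\setminus\bigcup_pB_{r_0/4}(p),\]
where $p$ runs over the critical points of $\phi$ on $\{\phi=\tau\}$. Cover $N$ by finitely many cubes in $\Omega$, on each of which the derivative of $\phi$ along one edge direction has a positive lower bound. By \eqref{close} the same holds for $u$, and \eqref{line} applies on the segments parallel to that edge. On the rest of $\Omega$ we have $|u-t|\geq\delta$, so the integrand is at most $\psi^2/(4\delta)$. The Poincar\'e inequality completes the proof.
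\end{proof}

\begin{lem}\label{lem unique}
Fix $K$. For small $\alpha$, a critical pair satisfying \eqref{key} is the unique optimal pair for $A=|D|$.
\end{lem}

\begin{proof}
Let $|D'|=|D|$, and let $u'>0$ be the normalized first eigenfunction of $D'$. Write $u'=\gamma u+\psi$ with $\int\psi u=0$. By \eqref{close}, $1/2\leq\gamma\leq1$. From \eqref{gap} and $|D'|=|D|$ we obtain
\[\lambda(D')-\lambda(D)\geq c\int|\nabla\psi|^2+\alpha\int(\chi_{D'}-\chi_D)\big((u')^2-\gamma^2t^2\big).\]
Since $D=\{u\leq t\}$, on the symmetric difference of $D$ and $D'$ we have
\[(\chi_{D'}-\chi_D)(u'-\gamma t)\geq\gamma|u-t|-|\psi|.\]
Also $0\leq u'+\gamma t\leq C$. Applying \eqref{key} to $\psi/\gamma$,
\begin{align*}
\lambda(D')-\lambda(D)&\geq c\int|\nabla\psi|^2-C\alpha\int\big(|\psi|-\gamma|u-t|\big)^+\\
&\geq(c-2CK\alpha)\int|\nabla\psi|^2.
\end{align*}
So $\lambda(D')\geq\lambda(D)$ for small $\alpha$. Equality forces $\psi=0$. Then $u'=u$, and the two eigenvalue equations give $D'=D$.
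\end{proof}

We can now prove Theorem \ref{thm1}. Let $p$ be a critical point on $\{\phi=\tau\}$ with indefinite Hessian. Decrease $\delta$ so that $\tau+\delta<\max\phi$, and put $A_\pm=|\{\phi\leq\tau\pm\delta/2\}|$. By \eqref{close}, every optimal pair with $A\in[A_-,A_+]$ has $|t-\tau|\leq\delta$. By Lemmas \ref{lem hardy} and \ref{lem unique} it is unique. Denote its eigenfunction and level by $u_A$ and $t_A$, and its critical point near $p$ by $x_A$.

These depend continuously on $A$. Indeed, let $A_j\to A$. Along a subsequence, $u_{A_j}\to u$ in $C^1(\overline\Omega)$ and $t_{A_j}\to t$. The limit satisfies $-\Delta u>0$, so $|\{u=t\}|=0$ and the characteristic functions of the optimal sets converge almost everywhere. As $\Lambda$ is continuous in $A$, the pair $(u,\{u\leq t\})$ is optimal, and so $u=u_A$ and $t=t_A$. Since $u_A$ has only one critical point near $p$, also $x_{A_j}\to x_A$.

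By \eqref{close},
\[u_A(x_A)=\tau+O(\alpha),\qquad t_{A_\pm}=\tau\pm\delta/2+O(\alpha).\]
Hence $u_A(x_A)=t_A$ for some $A\in(A_-,A_+)$. For this $A$ the point $x_0=x_A$ belongs to $\Sigma$.

It remains to describe $u$ near $x_0$. Now $b\equiv0$, so $E_s$ satisfies \eqref{sandwich} with $2\eta$. Let $\lambda$ and $-\mu$ be the largest and smallest eigenvalues of $Q$. By Lemma \ref{lem nondeg}, $\lambda,\mu\geq\sigma$. Since $\tr Q=\Delta\phi(x_0)$, we have $|Q|\leq M\min(\lambda,\mu)$. Lemma \ref{lem sign}(ii) and \eqref{eigen} give
\[\dot\lambda\geq c\alpha-C\alpha e^{-s/2}.\]
Together with $|\dot Q|\leq C\alpha$, this shows that $|Q(r)|$ is comparable to $\alpha\log(1/r)$ for small $r$. So \eqref{growth} follows from \eqref{expansion}.

Finally, along some sequence $r\to0$, the matrices $Q(r)/|Q(r)|$ converge to a matrix $P\neq0$ with $\tr P=0$. By \eqref{expansion},
\[\frac{u(x_0+rx)-t}{r^2|Q(r)|}\to\frac12x\cdot Px\quad\mbox{in }C^1(\overline{B_1}).\]
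Every $x\in B_1$ with $x\cdot Px=0$ and $Px\neq0$ is therefore a limit of points of $(\Gamma-x_0)/r$. Since $P$ is indefinite, such points span $\R^n$. So $\Gamma$ has no tangent plane at $x_0$, and Theorem \ref{thm1} is proved.

\section{Proof of Theorem \ref{thm2}}

In this section $n\geq2$ and $(u,D)$ is any optimal pair. We do not assume that $\alpha$ is small, and constants may depend on $u$. We estimate the measure of the band
\[N_h=\{|u-t|\leq h\}\]
near $\Sigma$, from above by minimality and from below by Lemma \ref{lem harmonic}.

Take a ball in $\{u>t\}$ which touches $\Gamma$. By Hopf's lemma, $\nabla u\neq0$ at the touching point. Fix a small closed ball $B^*\subset\Omega$ about this point on which $\nabla u\neq0$. For small $k>0$, each of the sets $B^*\cap\{0<\pm(u-t)<k\}$ has measure at least $ck$.

\begin{lem}\label{lem upper}
For every $\gamma>0$ there is $\varepsilon>0$ with the following property. If $\zeta$ is Lipschitz, has compact support in $\Omega\setminus B^*$, and $\int|\nabla\zeta|^2\leq\varepsilon$, then
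\[|\{\zeta=1\}\cap N_h|\leq\gamma h\quad\mbox{for all small }h.\]
\end{lem}

\begin{proof}
Suppose that the inequality fails for some small $h$. Then there is a set $F\subset\{\zeta=1\}\cap N_h$ with $|F|=\gamma h/2$ which lies either in $\{u>t\}$ or in $\{u<t\}$.

In the first case, choose $F'\subset B^*\cap\{t-C_1\gamma h<u<t\}$ with $|F'|=|F|$. Put
\[D'=(D\cup F)\setminus F',\qquad v=u-Lh\zeta,\qquad L=2+C_1\gamma.\]
Since $|D'|=A$, we have $\lambda(D')\geq\Lambda$. Using the equation for $u$ and $\alpha<\Lambda$,
\begin{align*}
0&\leq\int|\nabla v|^2+(\alpha\chi_{D'}-\Lambda)v^2\\
&\leq L^2h^2\int|\nabla\zeta|^2+\alpha\Big(\int_Fv^2-\int_{F'}v^2\Big).
\end{align*}
On $F$ we have $0<v\leq t-C_1\gamma h-h$, and on $F'$ we have $v\geq t-C_1\gamma h$. So for small $h$ the last bracket is at most $-th|F|$. This gives $\alpha t\gamma/2\leq L^2\varepsilon$, which is false for small $\varepsilon$.

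In the second case, take $F'\subset B^*\cap\{t<u<t+C_1\gamma h\}$, $D'=(D\setminus F)\cup F'$ and $v=u+Lh\zeta$. The same computation applies.
\end{proof}

For $y\in\Sigma$, apply Lemma \ref{lem harmonic} to $u(y+\cdot)-t$. Let $H_y(r)$ be the resulting trace free matrix and put $M_y(r)=|H_y(r)|$. There is $C_0$, independent of $y$, such that for small $r$
\begin{equation}\label{slow}
|rM_y'(r)|\leq C_0,\qquad M_y(r)\leq C_0\log\frac1r,
\end{equation}
and
\begin{equation}\label{blowup}
\Big\|\frac{u(y+rx)-t}{r^2}-\frac12x\cdot H_y(r)x\Big\|_{C^1(B_1)}\leq C_0.
\end{equation}

\begin{lem}\label{lem cone}
There are $M_0,c_0>0$ such that, if $y\in\Sigma$, $r$ is small, $M_y(r)\geq M_0$ and $h\leq r^2$, then
\[\big|\{x\in N_h\cap B_r(y):\ \dist(x,\Sigma)\geq c_0r\}\big|\geq\frac{c\,h\,r^{n-2}}{M_y(r)}.\]
\end{lem}

\begin{proof}
Put $P=H_y(r)/M_y(r)$ and $q(x)=\frac12x\cdot Px$. Since $P$ is trace free and $|P|=1$, its extreme eigenvalues $\lambda$ and $-\mu$ satisfy $\lambda\mu\geq1/(n-1)$. In the plane of the two corresponding eigenvectors there is a unit vector $\xi$ with $q(\xi)=0$ and $|P\xi|^2=\lambda\mu$.

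So there is a cylinder $Z$, centered at $\xi/2$, with axis parallel to $\nu=P\xi/|P\xi|$ and with size depending only on $n$, which has two properties. First, $q\leq-c$ on its bottom and $q\geq c$ on its top. Second, its $c_0$-neighborhood lies in $B_1$, and $c\leq\partial_\nu q\leq1$ there.

By \eqref{blowup}, for large $M_0$ the function $(u(y+rx)-t)/(r^2M_y(r))$ has the same properties, with constants changed by a factor $2$. Hence $y+rZ$ is at distance at least $c_0r$ from $\Sigma$. Each segment of $y+rZ$ parallel to $\nu$ meets $N_h$ in length at least $ch/(rM_y(r))$. Integrating over these segments gives the claim.
\end{proof}

Assume now that $\HH^{n-2}(\Sigma)>0$. Then $\Sigma$ contains a compact set $S$ with $0<\HH^{n-2}(S)<\infty$. By Frostman's lemma, $S$ carries a nonzero measure $m$ with $m(B_r(x))\leq r^{n-2}$ for all balls. (See \cite[Chapter 8]{ma}. For $n=2$, take $S$ to be one point and $m$ the unit mass.)

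For small $h$ put $r_j=2^j\sqrt h$, and define
\begin{align*}
f(x,y)={}&h^{\frac{2-n}2}\chi_{\{|x-y|<\sqrt h\}}\\
&+\sum_{j\geq0,\ r_j\leq h^{1/4}}r_j^{2-n}\chi_{\{|x-y|<r_j\}}\chi_{\{c_0r_j\leq\dist(x,\Sigma)\leq r_j\}}.
\end{align*}
For each $x$ only a bounded number of terms in the sum can be nonzero. Therefore
\begin{equation}\label{overlap}
\int f(x,y)\,dm(y)\leq C.
\end{equation}

We claim that
\begin{equation}\label{mass}
\int_{N_h}f(x,y)\,dx\geq ch\quad\mbox{for every }y\in S.
\end{equation}
Put $M=M_y(\sqrt h)$. If $M\leq2M_0$, then \eqref{slow} and \eqref{blowup} give $B_{c\sqrt h}(y)\subset N_h$ for a small constant $c$, and the first term of $f$ gives \eqref{mass}. If $M>2M_0$, then by \eqref{slow} there is a constant $c_1>0$ such that
\[\frac M2\leq M_y(r_j)\leq2M\quad\mbox{and}\quad r_j\leq h^{1/4}\qquad\mbox{for }0\leq j\leq c_1M.\]
By Lemma \ref{lem cone}, each of these $j$ contributes at least $ch/M$, and there are at least $c_1M$ of them. This proves \eqref{mass}.

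Let $U$ be any neighborhood of $S$. For small $h$ and $y\in S$, the function $f(\cdot,y)$ vanishes outside $U$. By \eqref{overlap}, \eqref{mass} and Fubini's theorem,
\begin{equation}\label{lower}
|U\cap N_h|\geq c_2\,m(S)\,h\quad\mbox{for all small }h,
\end{equation}
where $c_2>0$ does not depend on $U$.

On the other hand, $S$ has zero capacity because $\HH^{n-2}(S)<\infty$. (See \cite[Section 4.7]{eg}. For $n=2$, use a logarithmic cutoff.) Since $S\cap B^*=\emptyset$, there are Lipschitz functions $\zeta$ with compact support in $\Omega\setminus B^*$, equal to $1$ in a neighborhood of $S$, and with arbitrarily small Dirichlet integral. Lemma \ref{lem upper} with $\gamma=c_2m(S)/2$ then contradicts \eqref{lower}. This proves Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}

We first construct a domain to which Theorem \ref{thm1} applies.

\begin{lem}\label{lem shell}
For every $n\geq3$ there is a smooth perturbation of a spherical shell in $\R^n$ whose first eigenfunction has exactly two critical points. One is a nondegenerate maximum, and the other is a nondegenerate saddle point at a lower level.
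\end{lem}

\begin{proof}
Let $f(r)$, $r=|x|$, be the first eigenfunction of $\{1<r<2\}$, with eigenvalue $\lambda$. Extend it to $r>0$ as a solution of the radial equation. Since $r^{n-1}f'$ is strictly decreasing on $[1,2]$, $f'$ has exactly one zero $R$ there. We have $1<R<2$ and $f''(R)<0$. Let $g$ solve
\[g''+\frac{n-1}rg'+\Big(\lambda-\frac{n-1}{r^2}\Big)g=0,\qquad g(R)=1.\]
Then $\phi_\varepsilon=f(r)+\varepsilon g(r)x_n/r$ satisfies $-\Delta\phi_\varepsilon=\lambda\phi_\varepsilon$ in $\R^n\setminus\{0\}$. For small $\varepsilon>0$, the set $\{\phi_\varepsilon>0\}$ has a component which is a smooth perturbation of the shell, and $\phi_\varepsilon$ is a first eigenfunction of this component.

All critical points lie near $\{r=R\}$, where $g>0$. There the angular gradient vanishes only on the $x_n$ axis, and on each half axis $\partial_r\phi_\varepsilon$ has exactly one zero. At both zeros the radial second derivative is negative, and the mixed derivatives vanish by symmetry. The angular Hessian is negative definite at the upper point and positive definite at the lower point. The critical values are $f(R)\pm\varepsilon+O(\varepsilon^2)$.
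\end{proof}

For $n=3$, Theorem \ref{thm3} follows from Lemma \ref{lem shell} and the proof of Theorem \ref{thm1}. Indeed, by Lemma \ref{lem hardy}, $x_0$ is the only critical point of $u$ on $\Gamma$.

Now let $n=k+3$ with $k\geq1$. Let $\omega\subset\R^3$ be the domain given by Lemma \ref{lem shell}. For large $L$ put
\[\Omega=\{(y,x_2,x_3)\in\R^{k+1}\times\R^2:\ (|y|-L,x_2,x_3)\in\omega\}.\]
With $x_1=|y|-L$, functions on $\Omega$ which are invariant under rotations of $y$ are identified with functions on $\omega$. On such functions
\[\Delta=\Delta_{\R^3}+\frac k{L+x_1}\partial_1.\]
The first eigenfunction $\phi$ of $\Omega$ is invariant. As $L\to\infty$, a multiple of it converges in $C^2(\overline\omega)$ to the first eigenfunction of $\omega$. Fix $L$ so large that $\phi$, as a function on $\omega$, has a nondegenerate saddle point $p$ and no other critical point at the level $\tau=\phi(p)$.

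For $\alpha<\lambda_1$ and any $A$ there is an invariant critical pair with $|D|=A$. To see this, minimize the first eigenvalue of $-\Delta+\alpha\rho$ over the weakly compact set of invariant functions $\rho$ with $0\leq\rho\leq1$ and $\int\rho=A$. The eigenfunction $u$ of a minimizer is invariant, and $-\Delta u>0$, so its level sets have measure zero. The minimizer also minimizes $\int\rho u^2$ over this set. Hence $\rho=\chi_{\{u\leq t\}}$ for some $t$.

We apply the arguments of Section 2 to these pairs, viewed on $\omega\subset\R^3$. For $w=u-\phi$, the extra term $k(L+x_1)^{-1}\partial_1w$ has $C^{0,1/2}$ norm at most $C\alpha$, by \eqref{close}. So \eqref{source} holds for $\Delta_{\R^3}w$, and Lemmas \ref{lem nondeg} and \ref{lem hardy} hold on $\omega$ with the same proofs. In the definition of $M$, the Laplacian is now $\Delta_{\R^3}$.

Let $\psi\in C_0^\infty(\Omega)$ be arbitrary, not necessarily invariant. Apply \eqref{key} on each three dimensional slice $\{y/|y|=\mbox{const}\}$ and integrate over the slices. Since the weight $(L+x_1)^k$ is bounded above and below, \eqref{key} holds in $\Omega$. By Lemma \ref{lem unique}, for $A\in[A_-,A_+]$ the invariant critical pair is therefore the unique optimal pair among all sets of measure $A$.

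The continuity argument of Section 2 now gives an $A$ for which the critical point $x_0\in\omega$ lies on $\{u=t\}$, and \eqref{growth} holds there. By Lemma \ref{lem hardy} it is the only such point. Thus $\Sigma$ is the orbit of $x_0$ under rotations of $y$, which is a round sphere of dimension $k=n-3$. This proves Theorem \ref{thm3}.

\begin{thebibliography}{99}

\bibitem{asw} J. Andersson, H. Shahgholian and G. S. Weiss, On the singularities of a free boundary through Fourier expansion, {\em Invent. Math.} 187 (2012), 535--587.

\bibitem{aw} J. Andersson and G. S. Weiss, Cross-shaped and degenerate singularities in an unstable elliptic free boundary problem, {\em J. Differential Equations} 228 (2006), 633--640.

\bibitem{b} I. Blank, Eliminating mixed asymptotics in obstacle type free boundary problems, {\em Comm. Partial Differential Equations} 29 (2004), 1167--1186.

\bibitem{cmp} A. Chambolle, I. Mazari-Fouquer and Y. Privat, Stability of optimal shapes and convergence of thresholding algorithms in linear and spectral optimal control problems, preprint, 2023.

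\bibitem{cgiko} S. Chanillo, D. Grieser, M. Imai, K. Kurata and I. Ohnishi, Symmetry breaking and other phenomena in the optimization of eigenvalues for composite membranes, {\em Comm. Math. Phys.} 214 (2000), 315--337.

\bibitem{cgk} S. Chanillo, D. Grieser and K. Kurata, The free boundary problem in the optimization of composite membranes, {\em Contemp. Math.} 268 (2000), 61--81.

\bibitem{ck} S. Chanillo and C. E. Kenig, Weak uniqueness and partial regularity for the composite membrane problem, {\em J. Eur. Math. Soc.} 10 (2008), 705--737.

\bibitem{ckt} S. Chanillo, C. E. Kenig and T. To, Regularity of the minimizers in the composite membrane problem in $\R^2$, {\em J. Funct. Anal.} 255 (2008), 2299--2320.

\bibitem{eg} L. C. Evans and R. F. Gariepy, {\em Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{fmp} L. Ferreri, I. Mazari-Fouquer and R. Prunier, Unstable free boundary problems in optimal control theory: existence and regularity, preprint.

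\bibitem{ma} P. Mattila, {\em Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{mw} R. Monneau and G. S. Weiss, An unstable elliptic free boundary problem arising in solid combustion, {\em Duke Math. J.} 136 (2007), 321--341.

\bibitem{s} H. Shahgholian, The singular set for the composite membrane problem, {\em Comm. Math. Phys.} 271 (2007), 93--101.

\bibitem{ww} K. Wang and J. Wei, On solutions with polynomial growth to an autonomous nonlinear elliptic problem, arXiv preprint, December 2012.

\end{thebibliography}

\end{document}
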